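# Lifetime of quasi-stationary states in a vibrating medium: validity of the kinetic description up to times of order N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ particles coupled, in the mean-field scaling, to the membranes of Bruneau and De Bièvre. The medium is at zero temperature and the dynamics is deterministic. Vavasseur proved that the particles eventually stop, whereas the solution of the kinetic equation does not. His estimates keep the two descriptions together for a time of order $\log N$. We prove that they stay together for a time proportional to $N$ near every stable Maxwellian state, for every wave speed, when the membranes have odd dimension. For arbitrary data of finite energy and entropy, we show that cooling takes a time at least of order $N$ if the wave speed is large, and at least of order $\sqrt N$ in general. For three-dimensional membranes and large wave speed, the order $N$ is optimal in relative entropy. The main tool is a Liouville inequality for equations with memory, uniform in the number of particles.

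**Keywords.** Vlasov-like equations. Quasi-stationary states. Mean-field limit. Hamiltonian friction.

**Math. Subject Classification.** 82C22, 82C40, 70F45, 37K05.

## 1 Introduction

### 1.1 Presentation of the model

We ask for how long a kinetic equation describes the particle system

$$\dot x_i=v_i,\qquad \dot v_i=-\nabla_x(V+\Phi(t))(x_i),\qquad (x_i,v_i)\in\mathbb R^{2d},\quad 1\le i\le N. \tag{1.1}$$

Here $V$ is an external potential, and $\Phi$ is produced by a family of membranes vibrating in transverse directions $y\in\mathbb R^n$:

$$\Phi(t,x)=\int\sigma_1(x-x')\sigma_2(y)\Psi(t,x',y)\,dx'dy,\qquad (\partial_t^2-c^2\Delta_y)\Psi=-\sigma_2(y)\,(\sigma_1*\hat\rho^N_t)(x). \tag{1.2}$$

We write $\hat f^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ for the empirical measure and $\hat\rho^N_t$ for its spatial marginal. Solving the wave equation gives

$$\Phi(t)=\Phi_0(t)-\int_0^tp(t-s)\,\Sigma*\hat\rho^N_s\,ds,\qquad \Sigma=\sigma_1*\sigma_1, \tag{1.3}$$

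see [DGV1, GV]. The potential $\Phi_0$ comes from the free evolution of the initial state of the membranes. The kernel $p=P'$ and the constant $\kappa=-P(0)>0$ are recalled in Section 2.1. On bounded time intervals, $\hat f^N$ converges as $N\to\infty$ to the solution of

$$\partial_tf+v\cdot\nabla_xf=\nabla_x(V+\Phi)\cdot\nabla_vf, \tag{1.4}$$

where $\Phi$ is given by (1.3) with $\rho_f$ in place of $\hat\rho^N$, see [GV].

Bruneau and De Bièvre [BdB] introduced the model with one particle. They showed that the medium acts as a linear friction when $n=3$ and $c$ is large. Stable equilibria of (1.4) are studied in [DGV2], and the clusters formed by a fixed number of particles in [V, GMOR].

Our starting point is the work of Vavasseur [V]. Under a non-degeneracy condition on $\hat\sigma_2$, he proves that confined particles lose all their kinetic energy as $t\to\infty$, for each $N$. A solution of (1.4) with integrable data cannot do so. The evolution therefore has four periods: a fast relaxation, a quasi-stationary regime described by (1.4), a departure from that regime, and a final collapse. The error bound in [V, Theorem 5.7] is $Ce^{Ct}/\sqrt N$, so it only guarantees that the quasi-stationary regime lasts for a time of order $\log N$.

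The duration of this regime is a central question for long-range systems. Physics predicts a time at least of order $N$ (see [Y]). For Hamiltonian mean-field dynamics, the general bound is $\log N$ [Do], and it is optimal near unstable states [HN]. Small powers of $N$ were reached near stable homogeneous states by Caglioti and Rousset [CR], and in a linearized setting by Duerinckx and Saint-Raymond [DS]. In those systems, Maxwellian states persist because the Gibbs measure is invariant. Here it is not invariant: the medium absorbs energy, and a Maxwellian is a transient state.

### 1.2 Statement of the results

Set $h_0(x,v)=|v|^2/2+V(x)$. For a probability measure $f$ on $\mathbb R^{2d}$, define

$$\mathscr E(f)=\int h_0\,df,\qquad E(f)=\mathscr E(f)-\frac\kappa2\int\Sigma*\rho_f\,d\rho_f,\qquad S(f)=-\int f\log f,$$

with $S(f)=-\infty$ if $f$ has no density. We assume the following throughout.

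- **(H1)** $n\ge3$ is odd. The functions $\sigma_1,\sigma_2$ are smooth, radial, non-negative, compactly supported and not identically zero.
- **(H2)** $V\in C^3$, $V\ge0$, the derivatives $\nabla^2V,\nabla^3V$ are bounded, and $\liminf_{|x|\to\infty}V(x)/|x|>0$.
- **(H3)** $\Phi_0\in C(\mathbb R_+;C_b^2)$ and $[\Phi_0]:=\sup_t\|\Phi_0(t)\|_{C_b^2}+\int_0^\infty\|\nabla\Phi_0(t)\|_\infty dt<\infty$.
- **(H4)** The initial states $(x_i(0),v_i(0))_{i\ge1}$ are independent with law $f_0$, where $\mathscr E(f_0)<\infty$ and $S(f_0)>-\infty$.

The initial states are the only source of randomness. If the membranes start at rest in the static profile created by a measure $g$, then $\Phi_0$ equals

$$\Phi_0^g(t):=P(t)\,\Sigma*\rho_g .$$

#### Lifetime of the Maxwellian states

A *Maxwellian* is a probability density of the form

$$g=\mathcal Z^{-1}e^{-\beta h_g},\qquad h_g=h_0-\kappa\Sigma*\rho_g,\qquad\beta>0 .$$

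We call it *stable* if, in some neighbourhood of $g$ for the distance $W_1$, the only $f$ with $E(f)\le E(g)$ and $S(f)\ge S(g)$ is $g$. This includes every Maxwellian that is a strict local minimizer of the free energy $E-S/\beta$. If $\beta\kappa\Sigma(0)<2$, there is exactly one Maxwellian and it is stable (Remark 2.3).

**Theorem 1.1.** *Let $c>0$ be arbitrary and let $g$ be a stable Maxwellian. For every $\epsilon>0$ there is $\eta>0$ with the following property. If*

$$W_1(f_0,g)+|E(f_0)-E(g)|+|S(f_0)-S(g)|+[\Phi_0-\Phi_0^g]\le\eta,$$

*and $f$ solves (1.4) with data $f_0$, then almost surely, for all large $N$,*

$$\sup_{0\le t\le\eta N}W_1(\hat f^N_t,g)\le\epsilon,\qquad \sup_{0\le t\le\eta N}W_1(\hat f^N_t,f_t)\le2\epsilon .$$

In particular, if $f_0=g$ and $\Phi_0=\Phi_0^g$, the empirical measure converges to $g$ uniformly on any time interval of length $o(N)$.

#### Arbitrary initial data

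**Theorem 1.2.** *Assume one of the following.*

*(a) $c\ge c_0$, where $c_0$ depends only on $V,\sigma_1,\sigma_2$ and an upper bound for $\sup_t\|\nabla^2\Phi_0(t)\|_\infty$.*

*(b) $c>0$ is arbitrary, $V$ has a unique minimum point $x_*$, and $E(f_0)-E(g)+[\Phi_0-\Phi_0^g]$ is small enough, where $g=\delta_{(x_*,0)}$.*

*Then there is a constant $C$ such that, almost surely, for every $\theta\ge0$ and every sequence of times with $\limsup t_N/N\le\theta$, each limit point $f$ of $\hat f^N_{t_N}$ satisfies*

$$S(f)\ge S(f_0)-C\theta,\qquad \int|v|^2df\ge C^{-1}e^{-C\theta}. \tag{1.5}$$

*Without (a) or (b), the same conclusion holds whenever $\limsup t_N^2/N\le\theta$.*

Thus, under (a) or (b), bringing the mean kinetic energy below a small $\epsilon$ takes a time at least $C^{-1}N\log(1/\epsilon)$.

#### Optimality of the time scale

Let $F^N_t$ be the law of the $N$ particles, $f^{(1,N)}_t$ its first marginal, and $H$ the relative entropy. For $n=3$, put

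$$\gamma=\frac{\|\nabla\sigma_1\|_{L^2}^2\|\sigma_2\|_{L^1}^2}{4\pi c^3}.$$

The second part of the next theorem uses one more hypothesis.

- **(R)** $V$ is convex, $V(0)=0$, and the Hamiltonian flow of $h_0$ has no eigenfunction in $L^2(\mathbb R^{2d})$ with non-zero frequency.

An example is $V(x)=\sum_j\big((1+x_j^2)^{1/2}-1\big)$, a sum of oscillators whose periods increase strictly with their energies.

**Theorem 1.3.** *Let $n=3$.*

1. *Fix $\beta>0$ and take $c$ large enough. Let $f_0=g$ be the Maxwellian and $\Phi_0=\Phi_0^g$. There is $C$ such that, for all $N\ge1$ and $t\ge2$,*

$$C^{-1}\min(t,t^2/N)\le H(F^N_t\,|\,g^{\otimes N})\le Ct,\qquad W_1(f_t^{(1,N)},g)\le C\sqrt{t/N}.$$

2. *Assume (R), let $\Phi_0=0$, and let $f_0$ be bounded with compact support. There are $c_1,C$ such that, for all $N\ge1$ and $\theta>0$,*

$$\inf_{c\ge c_1}\mathbb E\,\mathscr E(\hat f^N_{\theta N/\gamma})\ge C^{-1}e^{-4\theta/d},\qquad \limsup_{c\to\infty}\mathbb E\,\mathscr E(\hat f^N_{\theta N/\gamma})\le e^{-2\theta/(3d)}\mathscr E(f_0).$$

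By the first part, at fixed $c$ the relative entropy per particle tends to zero if and only if $t=o(N)$. By the second, the cooling time is exactly of order $N/\gamma$ when $c$ is large compared with $N$.

Several questions remain open. We do not prove that the empirical measure itself has left $g$ at time $CN$ when $c$ is fixed. Theorem 1.1 does not cover non-Maxwellian equilibria. We also need $n$ odd, so that the memory has finite range.

#### Strategy and related ideas

Each particle feels a fraction $1/N$ of its own wake. One therefore expects the flow to contract volumes in $\mathbb R^{2dN}$ at a total rate of order one, while a macroscopic loss of entropy needs a contraction by $e^{-\delta N}$. This is the classical heuristic for the time scale of stochastic cooling [vdM].

With memory, however, the map from initial to final particle states has no reason to be injective or non-degenerate. When $c$ is large, a contraction argument rules this out, in the spirit of the theory of small delays [Dr, Ch]. For general $c$ we add finitely many sources and as many measurements, as in a Grushin problem [SZ]. The enlarged map is injective, and its Jacobian is a Fredholm determinant that we bound uniformly in $N$. The sources must be exponentially small, and each costs a factor $e^{CT}$ over a time $T$. The key point is that, near a fixed measure, their number is bounded independently of $T$.

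### 1.3 Organization of the paper

Section 2 collects the properties of the kernel, the energy and the entropy. Section 3 proves the Liouville inequality. Theorems 1.1 and 1.2 are deduced in Section 4, and Theorem 1.3 is proved in Section 5.

### 1.4 Notations and conventions

The distance $W_1$ is the Kantorovich–Rubinstein distance for the cost $|z-z'|\wedge1$. We write $z=(x,v)$ and $Z=(z_1,\dots,z_N)$, and $\hat f_Z$ is the empirical measure of $Z$. For $B\subset\mathbb R^{2dN}$, $|B|$ is its Lebesgue measure and

$$B^+=\{Z':\ \max_i|z_i'-z_i|<2/N\ \text{ for some }Z\in B\}.$$

Let $\mathcal H=L^2(\mathbb R^d)$, $\sigma=\sigma_1$, $\sigma_x=\sigma(\cdot-x)$ and $a=\|\nabla\sigma\|_{L^2}$. We set

$$\mu_f=\sigma*\rho_f,\qquad\mu_Z=\frac1N\sum_i\sigma_{x_i}.$$

Then $\|\mu_f-\mu_g\|\le CW_1(f,g)$ and $E(f)=\mathscr E(f)-\frac\kappa2\|\mu_f\|^2$. Let $G_x:\mathbb R^d\to\mathcal H$ be the differential of $x\mapsto\sigma_x$. It satisfies

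$$G_x^*\phi=\nabla(\sigma*\phi)(x),\qquad G_x^*G_{x'}=-\nabla^2\Sigma(x-x'),\qquad\|G_x\|_{\rm HS}=a .$$

The Hilbert–Schmidt and trace norms are $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$. We use the following properties of Fredholm determinants [Si]. They are multiplicative, $\det(I+\mathcal A\mathcal B)=\det(I+\mathcal B\mathcal A)$, and $|\det(I+\mathcal A)|\le e^{\|\mathcal A\|_{\rm tr}}$. Moreover $\det(I+\mathcal A)=1$ if $\mathcal A$ is trace class with spectrum $\{0\}$.

Unless stated otherwise, constants are independent of $N$ and of time.

## 2 Preliminary discussion

### 2.1 The memory kernel

The kernel in (1.3) is $p=P'$, where

$$P(t)=-\frac1{(2\pi)^n}\int_{\mathbb R^n}\frac{\cos(c|\xi|t)}{c^2|\xi|^2}|\hat\sigma_2(\xi)|^2d\xi .$$

Hence $P$ is smooth and even, $-P$ is positive definite, and $|P|\le\kappa$. Suppose $\sigma_2$ is supported in $B(0,R_2)$. Since $n$ is odd, Huygens' principle shows that $p$ and $P$ vanish for $t\ge\tau:=2R_2/c$. By scaling,

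$$\int_0^\tau s^j|p(s)|\,ds=C_jc^{-2-j},\qquad\|p\|_{L^2(0,\tau)}=Cc^{-3/2}. \tag{2.1}$$

When $n=3$, the Fourier transform of $P$ at the origin is $-\|\sigma_2\|_{L^1}^2/(2\pi c^3)$, see [V, Section 2.1]. Therefore

$$\int_0^\tau sp(s)\,ds=-\int_0^\tau P(s)\,ds=\gamma/a^2. \tag{2.2}$$

### 2.2 Energy estimates

The following is a variant of the dissipation estimate of [V].

**Lemma 2.1.** *For every probability measure $g$ and every solution of (1.1), (1.3),*

$$E(\hat f^N_t)\le E(\hat f^N_0)+\frac\kappa2\|\mu_{Z(0)}-\mu_g\|^2+[\Phi_0-\Phi_0^g]\,\sup_{s\le t}\big(2\mathscr E(\hat f^N_s)\big)^{1/2}. \tag{2.3}$$

*Moreover,*

$$\sup_t\mathscr E(\hat f_t^N)\le2\mathscr E(\hat f^N_0)+\kappa\Sigma(0)+2[\Phi_0]^2, \tag{2.4}$$

*and $t\mapsto\hat f^N_t$ is Lipschitz for $W_1$, with a constant controlled by this bound.*

**Proof of Lemma 2.1.** Write $\mu(t)=\mu_{Z(t)}$ and $\Phi_0=P\,\sigma*\bar\mu+\Phi_1$, with $\bar\mu\in\mathcal H$. An integration by parts in (1.3) gives

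$$\frac d{dt}E(\hat f^N_t)=\Big\langle\dot\mu(t),\,P(t)(\mu(0)-\bar\mu)+\int_0^tP(t-s)\dot\mu(s)\,ds\Big\rangle-\int v\cdot\nabla\Phi_1\,d\hat f^N_t. \tag{2.5}$$

Consider the $\mathcal H$-valued measure $\nu=(\mu(0)-\bar\mu)\delta_0+\dot\mu\,ds$. The integral over $[0,t]$ of the first term in (2.5) equals

$$\frac12\iint_{[0,t]^2}P(s-s')\langle d\nu(s),d\nu(s')\rangle+\frac\kappa2\|\mu(0)-\bar\mu\|^2 .$$

The double integral is non-positive. Taking $\bar\mu=\mu_g$ gives (2.3). Taking $\bar\mu=0$ and using $\|\mu\|^2\le\Sigma(0)$ gives (2.4).

The Lipschitz bound follows from (1.1), because $\nabla\Phi$ is bounded and $|\nabla V|^2\le2\|\nabla^2V\|_\infty V$. ∎

The last inequality also shows that $h_0(z')\le C(1+h_0(z))$ whenever $|z-z'|\le2$.

### 2.3 Entropy and volume

The set $\mathcal P_M=\{f:\mathscr E(f)\le M\}$ is compact for $W_1$. For $b>0$, let $m_b=\mathcal Z_b^{-1}e^{-bh_0}$. Then

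$$S(f)=\log\mathcal Z_b+b\,\mathscr E(f)-H(f|m_b). \tag{2.6}$$

Thus $S-b\mathscr E$ is upper semicontinuous. Letting $b\to0$ shows that $S$ is upper semicontinuous on $\mathcal P_M$. Comparing $f$ with the product of a Gaussian in $v$ and a multiple of $e^{-V}$ gives

$$S(f)\le\frac d2\log\int|v|^2df+C_M\qquad\text{on }\mathcal P_M. \tag{2.7}$$

**Lemma 2.2.** *Let $\Gamma\subset\mathcal P_M$ be closed and $B_N=\{Z:\hat f_Z\in\Gamma\}$. Then*

$$\limsup_{N\to\infty}N^{-1}\log|B_N^+|\le\max_\Gamma S .$$

**Proof of Lemma 2.2.** There is $M'$ such that, for each $\delta>0$ and all large $N$, the empirical measures of the points of $B_N^+$ belong to the compact set

$$\Gamma^\delta=\{f\in\mathcal P_{M'}:W_1(f,\Gamma)\le\delta\}.$$

Hence $|B_N^+|\le\mathcal Z_b^Ne^{bM'N}m_b^{\otimes N}\{\hat f_Z\in\Gamma^\delta\}$. Sanov's theorem [DZ, Theorem 6.2.10] bounds the last factor by $\exp(-N\inf_{\Gamma^\delta}H(\cdot|m_b)+o(N))$. By (2.6), the upper limit is therefore at most $bM'+\max_{\Gamma^\delta}S$. We let $b$ and $\delta$ tend to zero and use upper semicontinuity. ∎

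**Remark 2.3.** The free energy $E-S/\beta$ has a minimizer by compactness, and its Euler–Lagrange equation says that it is a Maxwellian. For any Maxwellian $g$,

$$\beta\big(E(f)-E(g)\big)-\big(S(f)-S(g)\big)=H(f|g)-\frac{\beta\kappa}2\|\mu_f-\mu_g\|^2 .$$

Since $0\le\Sigma\le\Sigma(0)$, Pinsker's inequality gives $\|\mu_f-\mu_g\|^2\le\Sigma(0)H(f|g)$. Uniqueness and stability follow when $\beta\kappa\Sigma(0)<2$.

## 3 A Liouville inequality with memory

### 3.1 Main result

**Theorem 3.1.** *Let $K\ge\sup_t\|\nabla^2\Phi_0(t)\|_\infty$ and $T\ge0$. Let $A,B\subset\mathbb R^{2dN}$ be Borel sets such that every solution of (1.1), (1.3) starting in $A$ satisfies $Z(T)\in B$.*

1. *There are $c_0,C$ such that, if $c\ge c_0$,*

$$|A|\le e^{C(1+T+\log N)}|B^+|. \tag{3.1}$$

2. *For every $c>0$ and every probability measure $g$, there are $r,C>0$ such that (3.1) holds under the following conditions: $N\ge1/r$, $[\Phi_0-\Phi_0^g]\le r$, and the solutions starting in $A$ satisfy $W_1(\hat f^N_t,g)\le r$ on $[0,T]$.*

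3. *For every $c,M>0$, there is $C$ such that, if the solutions starting in $A$ satisfy $\mathscr E(\hat f^N_t)\le M$ on $[0,T]$, then*

$$|A|\le e^{C(1+T)(1+T+\log N)}|B^+|. \tag{3.2}$$

*The constants depend on $\Phi_0$ only through $K$. They do not depend on $N,T,A,B$.*

In case 2 we take $r\le1$, so that $K$ can be fixed in terms of the model alone.

For $u\in L^2(0,T;\mathcal H)$, set $\mathcal Mu(t)=\int_0^tp(t-s)u(s)\,ds$. We add a source $w\in L^2(0,T;\mathcal H)$ to the system:

$$\dot x_i=v_i,\qquad\dot v_i=-\nabla(V+\Phi_0(t))(x_i)+G_{x_i}^*\mathcal Mu(t),\qquad u(t)=\mu_{Z(t)}+w(t). \tag{3.3}$$

The original system corresponds to $w=0$. By the usual fixed point argument, (3.3) has a unique solution $(Z,u)$, and it is a $C^1$ function of $(Z(0),w)$.

Once $u$ is known, all the particles follow the same volume-preserving flow $\varphi_{t,s}$ on $\mathbb R^{2d}$, which sends the state at time $s$ to the state at time $t$. We denote its position component by $X_{t,s}$. If $\|w\|_{L^2}\le1$, then $\|D\varphi_{t,s}\|\le e^{L|t-s|}$, where

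$$L=1+\|\nabla^2V\|_\infty+K+\|\nabla^2\sigma\|_{L^2}\big(\|p\|_{L^1}\|\sigma\|_{L^2}+\|p\|_{L^2}\big).$$

For a number $\Lambda\in[L+1,L+2]$ to be chosen, we work in

$$\mathbb H=L^2\big((0,T),e^{2\Lambda(t-T)}dt;\mathcal H\big).$$

On this space, $\|\mathcal M\|\le m:=\int_0^\tau|p(s)|e^{\Lambda s}ds$.

Let $Z^0$ be the solution with the same initial data as $Z$ and with $w=0$. Gronwall's lemma bounds $\max_i|z_i-z_i^0|$ on $[0,T]$ by $e^{C(1+T)}\|w\|_{L^2}$. Also $\|w\|_{L^2}\le e^{\Lambda T}\|w\|_{\mathbb H}$. We can therefore fix $C_1$ such that

$$\|w\|_{\mathbb H}\le\varrho:=N^{-1}e^{-C_1(1+T)}\quad\Longrightarrow\quad\|w\|_{L^2}\le\frac1N,\qquad\sup_{t\le T}\max_i|z_i(t)-z_i^0(t)|\le\frac1N. \tag{3.4}$$

We call a solution of (3.3) *admissible* if $Z(0)\in A$ and $\|w\|_{\mathbb H}\le\varrho$.

Take two admissible solutions $(Z,u)$ and $(Z',u')$, and let $X'$ be associated with $u'$. Define the operator on $\mathcal H$

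$$\chi(t,s)=\int G_{X'_{t,s}(z)}\,\partial_vX'_{t,s}(z)\,G_x^*\;d\hat f_{Z(s)}(z),\qquad z=(x,v),$$

and the *advanced response*

$$\mathcal K=\mathcal X\mathcal M,\qquad\mathcal X\phi(t)=-\int_t^T\chi(t,s)\phi(s)\,ds .$$

We have $\|\chi(t,s)\|_{\rm tr}\le a^2e^{L|t-s|}$. Conjugating by the weight multiplies this kernel by $e^{-\Lambda(s-t)}$. Hence, on $\mathbb H$,

$$\|\mathcal X\|\le a^2,\qquad\|\mathcal X\|_{\rm HS}^2\le a^4T,\qquad\|\mathcal K\|\le a^2m. \tag{3.5}$$

Theorem 3.1 rests on two lemmas.

**Lemma 3.2.**

1. *If $Z(T)=Z'(T)$, then $\mu_Z-\mu_{Z'}=\mathcal K(u-u')$.*
2. *Suppose $(Z',u')=(Z,u)$. Then $\|\mathcal K\|_{\rm tr}\le CT$. If $\mathcal F$ is an operator on $\mathbb H$ with finite-dimensional range $\mathcal W$, the map*

$$\Theta:\mathbb R^{2dN}\times\mathcal W\to\mathbb R^{2dN}\times\mathcal W,\qquad\Theta(Z(0),w)=(Z(T),\,w+\mathcal Fu)$$

*has Jacobian determinant $\det(I-\mathcal K+\mathcal F)$ at the corresponding point.*

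**Lemma 3.3.** *In each case of Theorem 3.1, one can choose $\Lambda$ and a single finite-rank operator $\mathcal F$ such that, for all pairs of admissible solutions,*

$$\|\mathcal F\|+\|(I-\mathcal K+\mathcal F)^{-1}\|\le C .$$

*The rank of $\mathcal F$ is $0$ in case 1, at most $C$ in case 2, and at most $C(1+T)$ in case 3.*

We first deduce the theorem and then prove the lemmas.

**Proof of Theorem 3.1.** Take $\mathcal F$ from Lemma 3.3. Let $\mathcal W$ be its range, $k=\dim\mathcal W$, and

$$\mathcal D=A\times\{w\in\mathcal W:\|w\|_{\mathbb H}\le\varrho\}.$$

*Injectivity.* Suppose two points of $\mathcal D$ have the same image under $\Theta$. Then $Z(T)=Z'(T)$ and $w-w'=-\mathcal F(u-u')$. By Lemma 3.2-1,

$$u-u'=\mathcal K(u-u')+w-w',\qquad\text{that is,}\qquad(I-\mathcal K+\mathcal F)(u-u')=0 .$$

Hence $u=u'$ and $w=w'$. The two configurations follow the same flow and agree at time $T$, so they agree at time $0$.

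*Jacobian.* Put $\mathcal A=\mathcal F-\mathcal K$. From $(I+\mathcal A)^{-1}=I-\mathcal A(I+\mathcal A)^{-1}$ and Lemma 3.2-2, we get on $\mathcal D$

$$|\det D\Theta|^{-1}\le\exp\big(\|\mathcal A\|_{\rm tr}\|(I+\mathcal A)^{-1}\|\big)\le e^{C(T+k)} .$$

*Image.* By (3.4), $Z(T)\in B^+$. The weight has integral at most one, so $\|u\|_{\mathbb H}\le\|\sigma\|_{L^2}+1$. Therefore $\|w+\mathcal Fu\|_{\mathbb H}\le R$ for a constant $R$.

The change of variables formula now gives

$$|A|\,\varrho^k\,e^{-C(T+k)}\le|B^+|\,R^k,$$

after dividing by the volume of the unit ball of $\mathcal W$. The definition of $\varrho$ and the bounds on $k$ yield (3.1) and (3.2). ∎

### 3.2 The advanced response

**Proof of Lemma 3.2.**

*Proof of (1).* We use the Alekseev–Gröbner formula for comparing two flows. For fixed $t$ and $i$,

$$\frac d{ds}X'_{t,s}(z_i(s))=\partial_vX'_{t,s}(z_i(s))\,G^*_{x_i(s)}\,\mathcal M(u-u')(s).$$

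The quantity $X'_{t,s}(z_i(s))$ equals $x_i(t)$ at $s=t$. It equals $x_i'(t)$ at $s=T$, because $z_i(T)=z'_i(T)$. We compose with $x\mapsto\sigma_x$, integrate over $s\in[t,T]$ and average over $i$. This gives the identity.

*Trace norm.* Equip $(\mathbb R^d)^N$ with the norm $(N^{-1}\sum_i|\xi_i|^2)^{1/2}$. We factor $\mathcal K=\mathcal A_1\mathcal A_2$ through the weighted $L^2$ space of $(\mathbb R^d)^N$-valued functions:

$$(\mathcal A_2\phi)_i(s)=G^*_{x_i(s)}\mathcal M\phi(s),\qquad\mathcal A_1\xi(t)=-\int_t^T\frac1N\sum_iG_{x_i(t)}\partial_vX_{t,s}(z_i(s))\xi_i(s)\,ds .$$

Both are integral operators, and

$$\|\mathcal A_2\|_{\rm HS}^2\le a^2T\int_0^\tau p(s)^2e^{2\Lambda s}ds,\qquad\|\mathcal A_1\|^2_{\rm HS}\le a^2T .$$

Thus $\|\mathcal K\|_{\rm tr}\le CT$, with no dependence on $N$.

*Determinant.* Define the retarded response

$$\mathcal K^+\phi(t)=\int_0^t\chi(t,s)\mathcal M\phi(s)\,ds .$$

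It is trace class by the same factorization. It is also a Volterra operator with bounded kernel. So $I-\mathcal K^+$ is invertible and has determinant $1$.

Let $U(t,s)$ be the block diagonal matrix with blocks $D\varphi_{t,s}(z_i(s))$. Its determinant is $1$. Define $\mathcal O:\mathbb R^{2dN}\to\mathbb H$ and $\mathcal R:\mathbb H\to\mathbb R^{2dN}$ by

$$\mathcal O\zeta(t)=D_Z\mu_{Z(t)}\,U(t,T)\zeta,\qquad\mathcal R\phi=\int_0^TU(T,s)\big(0,G^*_{x_i(s)}\mathcal M\phi(s)\big)_{i}\,ds .$$

Since $U(t,T)U(T,s)=U(t,s)$, we have

$$\mathcal O\mathcal R=\mathcal K^+-\mathcal K .$$

Linearize (3.3) and put $\zeta=U(T,0)\delta Z(0)$. Duhamel's formula gives

$$\delta u=(I-\mathcal K^+)^{-1}(\mathcal O\zeta+\delta w),\qquad\delta\Theta=(\zeta,\delta w)+(\mathcal R\,\delta u,\ \mathcal F\,\delta u).$$

The change of variable from $\delta Z(0)$ to $\zeta$ has determinant $1$. Exchanging the two factors in the determinant, we obtain

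$$\det D\Theta=\det\big(I+(I-\mathcal K^+)^{-1}(\mathcal O\mathcal R+\mathcal F)\big)=\frac{\det(I-\mathcal K+\mathcal F)}{\det(I-\mathcal K^+)}=\det(I-\mathcal K+\mathcal F).\qquad∎$$

### 3.3 The finite-rank correction

**Proof of Lemma 3.3.**

*Case 1.* Take $\Lambda=L+1$ and $\mathcal F=0$. By (2.1), $L$ is bounded for $c\ge1$ and $m\le Cc^{-2}$. Hence (3.5) gives $\|\mathcal K\|\le1/2$ for $c\ge c_0$.

*Case 2, first step: the problem on the whole line.* Let $X^*_t$ be the position component of the autonomous flow of $h_0-\kappa\Sigma*\rho_g$. Since $\kappa\le\|p\|_{L^1}$, this flow also has differential bounded by $e^{L|t|}$. For $s\ge0$, set

$$\chi_*(s)=\int G_{X^*_{-s}(z)}\,\partial_vX^*_{-s}(z)\,G_x^*\,dg(z),\qquad\|\chi_*(s)\|_{\rm tr}\le a^2e^{Ls}.$$

On the complexification of $\mathcal H$, consider

$$k(\lambda)=-\Big(\int_0^\tau p(s)e^{\lambda s}ds\Big)\int_0^\infty e^{-\lambda s}\chi_*(s)\,ds .$$

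This is a holomorphic family of compact operators on the half-plane $\operatorname{Re}\lambda>L$. An integration by parts in the first factor gives $\|k(\lambda)\|\le C/|\lambda|$ in the strip $L+1\le\operatorname{Re}\lambda\le L+2$.

In particular $I-k(\lambda)$ is invertible somewhere. By the analytic Fredholm theorem [RS, Theorem VI.14], it is invertible outside a discrete subset of the half-plane. Only finitely many exceptional points lie in the strip. We choose $\Lambda\in[L+1,L+2]$ so that the line $\operatorname{Re}\lambda=\Lambda$ avoids them. Then

$$Q:=1+\sup_{\operatorname{Re}\lambda=\Lambda}\|(I-k(\lambda))^{-1}\|<\infty .$$

On $L^2(\mathbb R,e^{2\Lambda(t-T)}dt;\mathcal H)$, define

$$\mathcal X_\infty\phi(t)=-\int_0^\infty\chi_*(s)\phi(t+s)\,ds,\qquad\mathcal M_\infty\phi(t)=\int_0^\tau p(s)\phi(t-s)\,ds,\qquad\mathcal K_\infty=\mathcal X_\infty\mathcal M_\infty .$$

After conjugation by the weight, $\mathcal K_\infty$ is the Fourier multiplier $k(\Lambda-i\omega)$. Hence $\|(I-\mathcal K_\infty)^{-1}\|\le Q$.

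*Second step: truncation to $[0,T]$.* Let $\mathcal X_*$ and $\mathcal K_*=\mathcal X_*\mathcal M$ be the operators on $\mathbb H$ obtained by replacing $\chi(t,s)$ with $\chi_*(s-t)$. Extend functions of $\mathbb H$ by zero. Then

$$\mathcal B\phi:=\mathcal K_\infty\phi-\mathcal K_*\phi=\big(1_{\mathbb R_-}\mathcal X_\infty1_{(0,T)}+\mathcal X_\infty1_{(T,T+\tau)}\big)\mathcal M_\infty\phi .$$

After conjugation, the kernel of $\mathcal X_\infty$ has Hilbert–Schmidt norm at most $a^2e^{-(s-t)}1_{s>t}$. The two terms in parentheses therefore have squared Hilbert–Schmidt norms at most $a^4/4$ and $a^4\tau/2$. Thus $\|\mathcal B\|_{\rm HS}\le C$, **uniformly in $T$**.

Let $\mathcal V\subset\mathbb H$ be spanned by the singular vectors of $\mathcal B$ with singular value larger than $1/(2Q)$. Then $\dim\mathcal V\le4Q^2\|\mathcal B\|_{\rm HS}^2\le C$. For $\phi\in\mathcal V^\perp$,

$$\|\phi\|\le Q\|(I-\mathcal K_\infty)\phi\|\le Q\|(I-\mathcal K_*)\phi\|+\tfrac12\|\phi\| .$$

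So $I-\mathcal K_*$ is bounded below by $1/(2Q)$ on $\mathcal V^\perp$. Since $\mathcal K_*$ is compact, $I-\mathcal K_*$ has index zero. The closed space $(I-\mathcal K_*)\mathcal V^\perp$ consequently has codimension $\dim\mathcal V$.

Let $\mathcal U$ be an isometry from $\mathcal V$ onto the orthogonal complement of this space. With $\Pi_{\mathcal V}$ the orthogonal projection onto $\mathcal V$, put

$$\mathcal F=\big(\mathcal U-(I-\mathcal K_*)\big)\Pi_{\mathcal V}.$$

The operator $I-\mathcal K_*+\mathcal F$ equals $\mathcal U$ on $\mathcal V$ and $I-\mathcal K_*$ on $\mathcal V^\perp$. It is invertible, with inverse of norm at most $2Q$. Moreover $\operatorname{rank}\mathcal F\le C$ and $\|\mathcal F\|\le2+a^2m$.

*Third step: comparison with $\mathcal K$.* By (3.4), admissible solutions satisfy $W_1(\hat f_{Z(t)},g)\le2r$ on $[0,T]$, and $\|w\|_{L^2}\le r$. Since $\int_0^tp=P(t)+\kappa$, the potential $\Phi'=\Phi_0-\sigma*\mathcal Mu'$ satisfies

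$$\Phi'+\kappa\Sigma*\rho_g=(\Phi_0-\Phi_0^g)-\sigma*\mathcal M(u'-\mu_g).$$

The right-hand side is $O(r)$ in $C^2_b$, uniformly in time.

Fix $s_0>0$. Gronwall's lemma and the bound on $\nabla^3V$ show that, for $0\le s-t\le s_0$, the maps $X'_{t,s}$ and $X^*_{t-s}$ and their first derivatives differ by at most $C(s_0)r$, uniformly in $z$. The integrand defining $\chi_*(s-t)$ is bounded and Lipschitz in $z$, with constant $C(s_0)$. It follows that

$$\|\chi(t,s)-\chi_*(s-t)\|\le C(s_0)r\qquad\text{for }0\le s-t\le s_0 .$$

For larger $s-t$ we use the bound $2a^2e^{L(s-t)}$. Altogether,

$$\|\mathcal K-\mathcal K_*\|\le m\big(C(s_0)r+2a^2e^{-s_0}\big).$$

Choose $s_0$ large and then $r$ small, so that this is at most $1/(4Q)$. Then $\|(I-\mathcal K+\mathcal F)^{-1}\|\le4Q$.

*Case 3.* Take $\Lambda=L+1$ and let $\epsilon>0$. By (3.4), the measures $\hat f_{Z(s)}$ of admissible solutions lie in a fixed set $\mathcal P_{M'}$, so they are tight. Since $x\mapsto G_x$ is continuous and bounded, there is a finite-rank orthogonal projection $\Pi_1$ on $\mathcal H$, independent of $T$, such that

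$$\int\|(I-\Pi_1)G_x\|\,d\hat f_{Z(s)}\le\epsilon .$$

Write $\mathcal M=\mathcal M_0\otimes I$, where $\mathcal M_0$ acts on scalar functions of time and $\|\mathcal M_0\|_{\rm HS}^2\le CT$. There is an orthogonal projection $\Pi_0$ of rank at most $CT/\epsilon^2$ with $\|\mathcal M_0(I-\Pi_0)\|\le\epsilon$.

Set $\Pi=\Pi_0\otimes\Pi_1$. From $I-\Pi=I\otimes(I-\Pi_1)+(I-\Pi_0)\otimes\Pi_1$, we get

$$\|\mathcal K(I-\Pi)\|\le(am+a^2)\epsilon\le\tfrac14$$

for a fixed small $\epsilon$. Take $\mathcal F=4a^2m\,\Pi$. Then $\|\mathcal K(I+\mathcal F)^{-1}\|\le1/2$ by (3.5). Hence

$$I-\mathcal K+\mathcal F=\big(I-\mathcal K(I+\mathcal F)^{-1}\big)(I+\mathcal F)$$

has an inverse of norm at most $2$. ∎

## 4 Long time behaviour

Theorem 3.1 prevents the particles from reaching a set of low entropy too early. Fix one of its three cases, with constant $C_*$. For $\theta>0$, put $T_N=\theta N$ in cases 1 and 2, and $T_N=\sqrt{\theta N}$ in case 3.

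**Proposition 4.1.** *Let $\Gamma\subset\mathcal P_M$ be closed, with $\max_\Gamma S<S(f_0)-C_*\theta$. Almost surely, for all large $N$, there is no time $T\in N^{-1}\mathbb N\cap[0,T_N]$ such that $\hat f^N_T\in\Gamma$ and the solution satisfies the hypotheses of the chosen case on $[0,T]$.*

**Proof of Proposition 4.1.** Choose $\delta>0$ with $\max_\Gamma S+C_*\theta+3\delta<S(f_0)$. Let $A_{N,T}$ be the set of initial data for which $T$ is such a time. By Theorem 3.1 and Lemma 2.2, for large $N$ and all $T\le T_N$,

$$|A_{N,T}|\le e^{N(S(f_0)-2\delta)} .$$

Let $\Omega_N$ be the set where $\prod_if_0(z_i)\le e^{-N(S(f_0)-\delta)}$. Then $f_0^{\otimes N}(A_{N,T}\cap\Omega_N)\le e^{-\delta N}$. There are $O(N^2)$ values of $T$, so the Borel–Cantelli lemma applies to the union of these events.

Finally, $\log f_0\in L^1(f_0)$ by (H4). By the strong law of large numbers, the initial data almost surely belong to $\Omega_N$ for all large $N$. ∎

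We shall also use that, almost surely, $\hat f_0^N\to f_0$ and $E(\hat f_0^N)\to E(f_0)$. By (2.4), there is then a deterministic $M$ such that, almost surely, $\hat f^N_t\in\mathcal P_M$ for all $t$ and all large $N$.

**Proof of Theorem 1.1.** Let $r$ and $C_*$ be given by case 2 of Theorem 3.1. We may assume that $\epsilon\le r$, and that the closed ball of radius $\epsilon$ around $g$ lies in the neighbourhood given by stability. Consider the compact sets

$$\Gamma_\delta=\{f:\ \epsilon/2\le W_1(f,g)\le\epsilon,\ \ E(f)\le E(g)+\delta\}.$$

Stability gives $S<S(g)$ on $\Gamma_0$. By compactness and upper semicontinuity, there is $\delta>0$ with $\max_{\Gamma_\delta}S\le S(g)-\delta$.

By Lemma 2.1, almost surely for large $N$,

$$\sup_tE(\hat f^N_t)\le E(g)+C\eta,$$

where $C$ does not depend on $\eta\le1$. Choose $\eta<\min(1,\epsilon/2)$ with $C\eta\le\delta$ and $(1+C_*)\eta<\delta$. Then $\max_{\Gamma_\delta}S<S(f_0)-C_*\eta$.

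For large $N$ we have $W_1(\hat f_0^N,g)<\epsilon$. Suppose that $W_1(\hat f^N_t,g)$ reaches $\epsilon$ for the first time at some $t_*\le\eta N$, and let $T=\lfloor Nt_*\rfloor/N$. The solution stays within distance $r$ of $g$ on $[0,T]$. By the Lipschitz bound of Lemma 2.1, $\hat f^N_T\in\Gamma_\delta$ if $N$ is large. Proposition 4.1, with $\theta=\eta$, excludes this for all large $N$. This proves the first estimate.

The forces are globally Lipschitz, so $\hat f^N_t\to f_t$ almost surely for each fixed $t$, by the mean-field limit of [GV] (see also [V, Theorem 5.7]). Hence $W_1(f_t,g)\le\epsilon$ for every $t$, and the second estimate follows. ∎

**Proof of Theorem 1.2.** Under (a), case 1 of Theorem 3.1 applies on every time interval. With no extra assumption, case 3 applies.

Under (b), $g$ is the unique minimizer of $E$, and the compact sets $\{E\le E(g)+\delta\}$ shrink to $\{g\}$ as $\delta\to0$. In particular $\|\mu_{f_0}-\mu_g\|$ is small. By (2.3), almost surely for large $N$, $\hat f^N_t$ stays within distance $r$ of $g$ for all $t$. Thus case 2 applies on every time interval.

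We apply Proposition 4.1 simultaneously to all rational $\theta'>0$ and to all closed balls of $\mathcal P_M$ with rational radius and centre in a countable dense set. Let $f$ be a limit point as in the statement, and suppose that $S(f)<S(f_0)-C_*\theta$. By upper semicontinuity, there are a rational $\theta'>\theta$ and one of these balls $\Gamma$, containing a neighbourhood of $f$ in $\mathcal P_M$, such that

$$\max_\Gamma S<S(f_0)-C_*\theta'.$$

By the Lipschitz bound in time, $\hat f^N_T\in\Gamma$ for $T=\lfloor Nt_N\rfloor/N$ and infinitely many $N$. This is a contradiction.

The first inequality in (1.5) follows, and (2.7) gives the second. ∎

## 5 Optimality of the time scale

In this section $n=3$. For large $c$, the rate of contraction can be computed.

**Lemma 5.1.** *For $c\ge c_0$, the map $Z(0)\mapsto Z(T)$ is injective. Its Jacobian $J_T$ is positive and satisfies*

$$|\log J_T+\gamma T|\le Cc^{-4}(1+T)\big(1+\sup_t\mathscr E(\hat f^N_t)\big),$$

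*with $C$ independent of $N$, $T$ and $c$.*

Since $\gamma$ is of order $c^{-3}$, it is the leading term. In particular, the constant in the entropy inequality of Theorem 1.2(a) can be taken equal to $\gamma+O(c^{-4})$.

**Proof of Lemma 5.1.** Apply Section 3 with $A=\mathbb R^{2dN}$ and $\mathcal F=0$. This gives injectivity and $J_T=\det(I-\mathcal K)$, with $\|\mathcal K\|\le1/2$. The series for the logarithm and (3.5) give

$$|\log J_T+\operatorname{tr}\mathcal K|\le\|\mathcal K\|_{\rm HS}^2\le a^4m^2T\le Cc^{-4}T .$$

The factorization into two Hilbert–Schmidt integral operators shows that

$$\operatorname{tr}\mathcal K=-\iint_{0<t<s<T}p(s-t)\operatorname{tr}\chi(t,s)\,dt\,ds,$$

where

$$\operatorname{tr}\chi(t,s)=-\frac1N\sum_i\operatorname{tr}\big[\nabla^2\Sigma(x_i(s)-x_i(t))\,\partial_vX_{t,s}(z_i(s))\big].$$

For $0\le s-t\le\tau$, we have $\partial_vX_{t,s}=-(s-t)I+O((s-t)^3)$ and

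$$\frac1N\sum_i|x_i(s)-x_i(t)|\le(s-t)\sup(2\mathscr E)^{1/2}.$$

Since $\Delta\Sigma(0)=-a^2$, it follows that

$$\operatorname{tr}\chi(t,s)=-a^2(s-t)+O\big((s-t)^2(1+\sup\mathscr E)\big).$$

We conclude with (2.1) and (2.2). ∎

**Proof of Theorem 1.3.** In both parts, (2.4) bounds $\mathbb E\sup_t\mathscr E(\hat f^N_t)$ uniformly in $N$ and $c\ge1$. Hence, for $c$ large,

$$\tfrac\gamma2(t-1)\le-\mathbb E\log J_t\le2\gamma(1+t). \tag{5.1}$$

*Proof of (1).* Take $c$ so large that $\beta\kappa\Sigma(0)\le1/16$, and write $H=H(F^N_t|g^{\otimes N})$. Since $F^N_t(Z(t))J_t=g^{\otimes N}(Z(0))$,

$$H=-\mathbb E\log J_t+\beta N\,\mathbb E\int h_g\,d(\hat f^N_t-\hat f^N_0). \tag{5.2}$$

For every $f$ of finite energy,

$$\int h_g\,df=E(f)+\frac\kappa2\|\mu_f-\mu_g\|^2-\frac\kappa2\|\mu_g\|^2 .$$

Put $\xi(Z)=N\|\mu_Z-\mu_g\|^2$. By (2.3), the last term of (5.2) is at most $\frac{\beta\kappa}2\mathbb E\,\xi(Z(t))$.

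Under $g^{\otimes N}$, the variable $N(\mu_Z-\mu_g)$ is a sum of independent centred vectors of norm at most $2\Sigma(0)^{1/2}$. Hoeffding's inequality in Hilbert spaces [Pi, Theorem 3.5] gives

$$g^{\otimes N}(\xi>s)\le2e^{-s/(8\Sigma(0))},\qquad\text{hence}\qquad\int e^{\xi/(16\Sigma(0))}dg^{\otimes N}\le3 .$$

The entropy inequality $\int\psi\,dF\le H(F|F')+\log\int e^\psi dF'$ yields $\mathbb E\,\xi(Z(t))\le16\Sigma(0)(H+\log3)$. Therefore

$$H\le2\gamma(1+t)+\tfrac12(H+\log3).$$

This proves the upper bound on $H$. Since $H(f_t^{(1,N)}|g)\le H/N$, Pinsker's inequality gives the bound on $W_1$.

For the lower bound, note that $h_g$ is bounded below and belongs to $L^2(g)$. Let $\bar h=\int h_g\,dg$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives

$$\log\int e^{s(\bar h-h_g)}dg\le Cs^2\qquad\text{for all }s>0.$$

Applying the entropy inequality to $f_t^{(1,N)}$ and optimizing in $s$, we get

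$$\bar h-\int h_g\,df^{(1,N)}_t\le C\sqrt{H/N}.$$

Together with (5.1) and (5.2), this gives $\frac\gamma2(t-1)\le H+C\sqrt{NH}$. The lower bound follows for $t\ge2$.

*Proof of (2), lower bound.* By subadditivity of the entropy and (5.1),

$$S(f^{(1,N)}_t)\ge\frac1NS(F^N_t)=S(f_0)+\frac1N\mathbb E\log J_t\ge S(f_0)-\frac{2\gamma(1+t)}N .$$

We take $t=\theta N/\gamma$ and apply (2.7) to $f_t^{(1,N)}$, whose energy is $\mathbb E\,\mathscr E(\hat f^N_t)$.

*Proof of (2), upper bound.* Fix $N$ and $\theta$; constants may now depend on them. By (2.4), all trajectories stay in a compact set independent of $c\ge1$. So $\dot\mu$ and $\ddot\mu$ are bounded, where $\mu(t)=\mu_{Z(t)}$. For $t\ge\tau$, (2.5) with $\bar\mu=0$ and (2.2) give

$$\frac d{dt}E(\hat f^N_t)=-\frac\gamma{a^2}\|\dot\mu(t)\|^2+O(c^{-4}).$$

The variation of $E$ on $[0,\tau]$ is $O(c^{-3})$, and $E-\mathscr E=O(c^{-2})$. Set $e_c(s)=\mathbb E\,\mathscr E(\hat f^N_{sN/\gamma})$. For $0\le s\le\theta$, we obtain

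$$e_c(s)=\mathscr E(f_0)-\frac1{a^2N}\int_0^s\!\!\int\Big\|\sum_iG_{x_i}v_i\Big\|^2dF^N_{s'N/\gamma}\,ds'+O(1/c). \tag{5.3}$$

By Lemma 5.1, the densities $F^N_{sN/\gamma}$ are bounded uniformly in $s\le\theta$ and $c\ge c_0$. From any sequence $c\to\infty$, extract a subsequence along which they converge weak-$*$ in $L^\infty((0,\theta)\times\mathbb R^{2dN})$ to some $F(s,Z)$. By (5.3), $e_c$ converges at every point to a Lipschitz function $e$, and $e(s)=\int\mathscr E(\hat f_Z)F(s,Z)\,dZ$ for almost every $s$.

Let $\mathcal L_i=v_i\cdot\nabla_{x_i}-\nabla V(x_i)\cdot\nabla_{v_i}$. The force of the medium is $O(c^{-2})$. Hence, for every smooth $\psi$ with compact support in $(0,\theta)\times\mathbb R^{2dN}$,

$$\int_0^\theta\!\!\int\Big(\frac\gamma N\partial_s\psi+\sum_i\mathcal L_i\psi\Big)dF^N_{sN/\gamma}\,ds=O(c^{-2}).$$

In the limit, $F(s,\cdot)$ is invariant under the product of the flows of $h_0$, for almost every $s$.

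By (R), $L^2(\mathbb R^{2d})$ is the orthogonal sum of the invariant functions and of a subspace with continuous spectrum. The spectral measure of a tensor product is the convolution of the spectral measures of its factors. It has no atom as soon as one of these has none. Therefore $F(s,\cdot)$ is invariant under the flow of each particle separately.

For $i\ne j$, the function $\langle G_{x_i}v_i,G_{x_j}v_j\rangle=\mathcal L_i\langle\sigma_{x_i},G_{x_j}v_j\rangle$ thus has zero integral against $F(s,\cdot)$. By radial symmetry, $\|G_xv\|^2=a^2|v|^2/d$. So (5.3) becomes

$$e'(s)=-\frac1{dN}\sum_i\int|v_i|^2F(s,Z)\,dZ .$$

Finally, $\mathcal L_i(x_i\cdot v_i)=|v_i|^2-x_i\cdot\nabla V(x_i)$ also has zero integral, and $x\cdot\nabla V\ge V$ by (R). Hence $\int|v_i|^2F\ge\frac23\int h_0(z_i)F$. It follows that $e'\le-\frac2{3d}e$, and so $e(\theta)\le e^{-2\theta/(3d)}\mathscr E(f_0)$. The sequence $c\to\infty$ was arbitrary, which completes the proof. ∎
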